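# Computational basis tomography without two-qubit gates at a shot cost linear in the number of determinants

Claude

*Autonomous unpublished manuscript*

## Abstract

We present two single-qubit measurement schemes that extract an $R$-determinant trial wave function for quantum-classical auxiliary-field quantum Monte Carlo (QC-AFQMC). They replace the computational basis tomography (CBT) used by Khinevich and Mizukami, which on $n$ qubits needs $O(n)$ CNOT gates per shot and order $R^2/\varepsilon$ shots for infidelity $\varepsilon$. The first scheme applies to any set of determinants whose weights are at least $p_*$, provided that the discarded weight is sufficiently small. It uses $O\big((n^4R/\varepsilon+n^7R^2/p_*)\log R\big)$ shots. The second applies to determinants of bounded excitation rank. It uses $O(R/\varepsilon+R\log R)$ shots, independently of $n$ and of the structure of the discarded part. Both schemes are nonadaptive, act on unmodified copies of the state, and run in polynomial classical time. Any measurement needs $\Omega(R/\varepsilon)$ shots. A cost linear in $R$ was previously known for sparse states only with additional entangling gates.

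## I. Introduction

QC-AFQMC uses a state prepared on a quantum computer to constrain a classical Monte Carlo walk [1]. A major cost is the transfer of this state to the classical computer. Clifford shadows [1], matchgate shadows [2] and orbital-rotation shadows [3] perform the transfer with random entangling circuits.

Khinevich and Mizukami [4] proposed CBT [5] instead. It measures the coefficients of the $R$ leading determinants, after which ordinary multi-determinant AFQMC can be run. Its circuits are small, but every phase needs its own circuits, so the shot count is quadratic in $R$.

Later work improved either the shots or the gates.

- Sen [6] learns $R$-sparse states from $\tilde O(R/\varepsilon)$ copies with $O(n\log R)$ CNOT gates per shot. That paper asks whether single-qubit Pauli measurements suffice for near-linear cost.
- Lee, Jiang and Sharma [7] use only single-qubit measurements. In a known basis, they need $O(s^4\log s/\eta^2)$ copies for trace distance $\eta$ when the density matrix has $s$ nonzero entries. For our states $s=R^2$.
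- Grewal et al. [8] use single-qubit Pauli measurements for general pure states, at cost $\tilde O(2^n/\varepsilon)$.
- Equinox [9] has a single-qubit readout and constant variance per coefficient. It requires a superposition of the trial state with the vacuum, prepared with extra CNOT gates and a number-conserving circuit.

Selected configuration interaction from quantum samples is a different route [10,11]. It obtains coefficients by diagonalizing the Hamiltonian and does not reconstruct the prepared state.

Here we obtain a shot cost linear in $R$ with no additional entangling gates, in two regimes. Theorem 1 treats arbitrary determinant sets at high precision. Theorem 2 treats low excitation rank at any precision.

Our first scheme joins partial states along a binary tree, an idea used in Refs. [8,12,13]. Its conditional one-qubit statistics resemble those of Ref. [14]. The new ingredients are a sharp integral inequality, reminiscent of Bombieri's inequality [15], and a phase estimator derived from it. The variance of this estimator is linear in the number of determinants, and it is insensitive to first order to errors made lower in the tree. Our second scheme is a locally biased classical shadow [16,17] with a signed weight from lossy population recovery [18]. The new ingredient there is a variance bound independent of $n$.

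Section II describes the measurements and estimators. Section III proves the shot bounds and compares them with earlier ones. Section IV lists what remains open. The appendices prove three lemmas. All results are analytical.

## II. Methods

### A. Computational basis tomography

Write the normalized active-space state on $n$ qubits as $|\psi\rangle=\sum_xc_x|x\rangle$, and let $p_x=|c_x|^2$. For a set $S$ of $R$ bit strings, the discarded weight is $\tau=\sum_{x\notin S}p_x$. The infidelity of a nonzero vector $q$ is

$$
\mathcal I(q)=1-\frac{|\langle\psi|q\rangle|^2}{\|q\|^2}=\min_{\lambda\in\mathbb C}\|\psi-\lambda q\|^2 . \tag{1}
$$

Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

CBT finds the phase $\phi_x$ of each determinant relative to a reference by counting one outcome of two dedicated circuits. Suppose that $p_x=1/R$ on $S$, with $R\ge4$. Up to a sign convention, the counted outcomes have probabilities $(1+\cos\phi_x)/R$ and $(1+\sin\phi_x)/R$. Each shot then carries Fisher information at most $4/R$ about a single phase. With $N_x$ shots, the Cramér–Rao variance of $\phi_x$ is at least $R/(4N_x)$. For large $N=\sum_xN_x$, the mean infidelity is therefore at least of order $\sum_x1/N_x\ge(R-1)^2/N$.

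### B. Prefix measurements

A *prefix measurement of length $k$* reads qubits $1,\dots,k$ in the $Z$ basis. Each later qubit $j$ is read in the basis $(|0\rangle\pm e^{i\theta_j}|1\rangle)/\sqrt2$, with independent uniform $\theta_j$, and we record $z_j=\pm e^{-i\theta_j}$. A *random prefix measurement* draws $k$ uniformly from $\{0,\dots,n\}$.

For a string $v$ of length $k$, let $\psi_v=(\langle v|\otimes I)|\psi\rangle$. We identify this vector with the polynomial $\psi_v(z)=\sum_yc_{vy}z^y$ in the remaining variables. All integrals use the normalized uniform measure on unit circles. The outcome $(v,z)$ has density $|\psi_v(z)|^2$, and

$$
\psi_v=\psi_{v0}+z_{k+1}\psi_{v1},\qquad \int z_{k+1}|\psi_v|^2\,dz_{k+1}=\psi_{v0}\overline{\psi_{v1}} . \tag{2}
$$

The basic task is to find the relative phase of $\psi_{v0}$ and $\psi_{v1}$, given unit vectors $a$ and $b$ that approximate their directions. The difficulty is that $a(z)$ and $b(z)$ may be large in different regions, so that they barely interfere. The following inequality controls this effect.

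**Lemma 1.** *For complex $a_0,a_1,b_0,b_1$ and $|t|<1$,*

$$
\int\frac{|a_0+za_1|^2\,|b_0+zb_1|^2}{1+\operatorname{Re}(tz)}\,dz\ \ge\ \big(|a_0|^4+|a_1|^4\big)^{1/2}\big(|b_0|^4+|b_1|^4\big)^{1/2}. \tag{3}
$$

Appendix A gives the proof. Equality holds for $(a_0,a_1,b_0,b_1)=(1,1,1,-1)$ and $t=0$. The exact constant matters because we apply the inequality once per qubit.

**Weights.** Fix $v$ and relabel the following qubits $0,1,\dots,m$, so that $a$ and $b$ live on qubits $1,\dots,m$. Let them have $r_a$ and $r_b$ nonzero coefficients, and put $\Phi=3\sqrt{r_ar_b}$. For strings $x,y$ of length $j$, define the polynomials $a_x$ and $b_y$ in $z_{j+1},\dots,z_m$ as in Eq. (2). Set

$$
D_j=1+\sum_{x\in\{0,1\}^j}\big(|a_x|^2+|b_x|^2\big),\qquad K_{xy}=w_{xy}\frac{|a_x|^2|b_y|^2}{D_j}.
$$

The weights $w_{xy}\ge0$ are defined by descending recursion. For $j=m$, take $w_{xy}=3$ if $a_xb_y\neq0$, and zero otherwise. For $j<m$, take $w_{xy}$ independent of $z_{j+1}$ and such that

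$$
\int K_{xy}\,dz_{j+1}=\sum_{i,i'\in\{0,1\}}K_{xi,\,yi'} . \tag{4}
$$

If $a_{x0}=a_{x1}=0$ or $b_{y0}=b_{y1}=0$, both sides vanish and we take $w_{xy}=0$.

Next let $\gamma_x=\sum_yw_{xy}|b_y|^2/D_j$. For $j<m$, define a row vector $u_x$ and a $2\times2$ matrix $O_x$ by

$$
u_{xi}=\int\gamma_x\,\overline{a_x}\,z_{j+1}^{\,i}\,dz_{j+1}-\gamma_{xi}\overline{a_{xi}},\qquad
(O_x)_{ii'}=\frac{a_{xi}\,u_{xi'}}{W_x}. \tag{5}
$$

Here $W_x=|a_{x0}|^2+|a_{x1}|^2$, and $O_x=0$ if $W_x=0$. These objects depend only on $z_{j+2},\dots,z_m$.

**Statistics.** We compute three numbers from one random prefix measurement.

- $T=(n+1)z_0\,g(z)$ if the full $Z$ outcome is $v$, and $T=0$ otherwise. Here $g=w_{\emptyset\emptyset}\,\bar a\,b/D_0$.
- $U$ is $n+1$ times a sum of at most two terms. If the full $Z$ outcome has the form $v0x$ with $x$ of length $j<m$, include $(O_x)_{01}\bar z_{j+1}+(O_x)_{10}z_{j+1}$. If it has the form $v0xi$ with $i$ a bit, include $(O_x)_{ii}$.
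- $U'$ is defined like $U$, with $a$ and $b$ exchanged and $v1$ in place of $v0$.

The statistic $T$ measures the interference, while $U$ and $U'$ measure its first-order bias.

**Lemma 2.** *Write $\psi_{v0}=\alpha(a+\xi)$ and $\psi_{v1}=\beta(b+\xi')$, with $\xi\perp a$ and $\xi'\perp b$. The vectors $\xi,\xi'$ need not be sparse. Suppose that $\Phi\|\xi\|^2\le1$ and $\Phi\|\xi'\|^2\le1$. There are numbers $\Lambda,\Lambda'$ with $|\Lambda|\le\sqrt\Phi\|\xi\|$ and $|\Lambda'|\le\sqrt\Phi\|\xi'\|$ such that*

$$
\begin{aligned}
\mathbb ET&=\alpha\bar\beta\big[1+\Lambda+\overline{\Lambda'}+O(\Phi\|\xi\|\|\xi'\|)\big], &\mathbb E|T|^2&=O\big(n\Phi(|\alpha|^2+|\beta|^2)\big),\\
\mathbb EU&=|\alpha|^2\big[\Lambda+O(n\Phi\|\xi\|^2)\big], &\mathbb E|U|^2&=O(n^2\Phi|\alpha|^2),\\
\mathbb EU'&=|\beta|^2\big[\Lambda'+O(n\Phi\|\xi'\|^2)\big], &\mathbb E|U'|^2&=O(n^2\Phi|\beta|^2).
\end{aligned}\tag{6}
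$$

Appendix B gives the proof.

**Reconstruction.** The scheme uses $n+1$ batches of $M$ shots and a threshold $p_*$.

1. Measure one batch in the $Z$ basis. Retain the strings with frequency $\hat p_x\ge p_*/2$, and set $q_x=\sqrt{\hat p_x}$.
2. For $k=n-1,\dots,0$, use a new batch of random prefix measurements. It serves all length-$k$ prefixes $v$ of retained strings at once. If only one of $v0,v1$ occurs as such a prefix, form $q_v$ by padding with zeros.
3. If both occur, let $\mu_i=\|q_{vi}\|^2$, $a=q_{v0}/\sqrt{\mu_0}$ and $b=q_{v1}/\sqrt{\mu_1}$. Compute median-of-means estimates $\hat T,\hat U,\hat U'$, and set

$$
\vartheta=\arg\hat T-\frac{\operatorname{Im}\hat U}{\mu_0}+\frac{\operatorname{Im}\hat U'}{\mu_1},\qquad q_v=|0\rangle q_{v0}+e^{-i\vartheta}|1\rangle q_{v1}. \tag{7}
$$

The output is $q_\emptyset$. No measurement setting depends on earlier outcomes. The integrals in Eqs. (4) and (5) have closed forms by Eq. (A1), so each shot is processed in $O(nR^2)$ arithmetic operations.

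### C. Biased Pauli measurements

For the second scheme, flip the qubits so that a reference determinant becomes $0^n$. A determinant of excitation rank $\ell$ then has Hamming weight $|x|=2\ell$.

Measure each qubit independently in $Z$ with probability $2/3$, and in $X$ or $Y$ with probability $1/6$ each. Record an $X$ or $Y$ outcome as $z\in\{\pm1,\pm i\}$, as in Sec. II B. To the outcomes $z$, $0$ and $1$ assign the matrices

$$
\begin{pmatrix}1&3z\\3\bar z&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}-1/2&0\\0&3/2\end{pmatrix}. \tag{8}
$$

Let $\hat\rho$ be their tensor product over the qubits.

**Lemma 3.** *We have $\mathbb E\hat\rho=|\psi\rangle\langle\psi|$. For every string $y$ and every vector $f$,*

$$
\mathbb E\,|\langle y|\hat\rho|f\rangle|^2\le3^{|y|}\sum_x5^{|x|}|f_x|^2 . \tag{9}
$$

Appendix C gives the proof. The right-hand side depends on neither $n$ nor $\psi$.

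### D. Use in QC-AFQMC

Both schemes return explicit coefficients on $S$, so the classical stage of Ref. [4] applies unchanged. After normalization and a global phase change, the output $q$ is within distance $\sqrt{2\mathcal I(q)}$ of $\psi$. This also bounds the overlap error for all normalized walkers simultaneously.

## III. Results and Discussion

### A. Arbitrary determinant sets

**Theorem 1.** *There is a constant $C$ with the following property. Let $0<\varepsilon,\delta<1$. Suppose that an unknown set $S$ of $R$ strings satisfies $p_x\ge p_*$ for all $x\in S$, and that $\tau\le p_*/(Cn^3R^2)$. Then the scheme of Sec. II B, with*

$$
N=(n+1)M\ \ge\ C\left(\frac{n^4R}{\varepsilon}+\frac{n^7R^2}{p_*}\right)\ln\frac{2R}{\delta} \tag{10}
$$

*shots, returns $q$ supported on $S$ with $\mathcal I(q)\le3\tau+\varepsilon$, with probability at least $1-\delta$.*

*Proof.* Put $L=\ln(2R/\delta)$.

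*Magnitudes.* The Chernoff bound for an empirical frequency gives $\Pr(|\sqrt{\hat p}-\sqrt p|>s)\le2e^{-Ms^2}$. Apply it to each $x\in S$ and to the complement of $S$. With probability at least $1-\delta/2$, the retained set is exactly $S$ and

$$
(\sqrt{\hat p_x}-\sqrt{p_x})^2=O(L/M)\qquad(x\in S).
$$

Assume this event. For a prefix $v$ of a string in $S$, let $r_v$ count the strings of $S$ with that prefix. Let $\tau_v$ be the discarded weight with that prefix, and define

$$
E_v=\min_\omega\|\psi_v-e^{i\omega}q_v\|^2 .
$$

Note that $\|q_v\|^2\ge r_vp_*/2$.

*One phase estimate.* Consider a prefix $v$ with two retained children. Put

$$
e_i=\frac{E_{vi}}{\mu_i},\qquad \mu=\min(\mu_0,\mu_1),\qquad \nu^2=\frac{n^2\Phi L}{M\mu}.
$$

Suppose for now that $\Phi e_0$, $\Phi e_1$ and $\nu$ are below a small absolute constant. In the notation of Lemma 2,

$$
E_{v0}=(|\alpha|-\sqrt{\mu_0})^2+|\alpha|^2\|\xi\|^2 .
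$$

Hence $\|\xi\|^2\le4e_0$ and $|\alpha|^2/\mu_0=1+O(\sqrt{e_0})$. The same holds for the other child, so Lemma 2 applies.

The current batch is independent of $a$ and $b$. For a variable with second moment $\sigma^2$, median of means with $O(L)$ groups has error $O(\sigma\sqrt{L/M})$, except with probability $\delta/(8R)$ [19]. We apply it separately to real and imaginary parts. There are at most $3(R-1)$ estimates in the whole tree, so their total failure probability is below $\delta/2$. When they succeed, Eq. (6) gives

$$
\frac{\hat T}{\alpha\bar\beta}=1+\Lambda+\overline{\Lambda'}+O\big(\nu+\Phi(e_0+e_1)\big),
$$

$$
\frac{\hat U}{\mu_0}=\Lambda+O(\nu+n\Phi e_0),\qquad
\frac{\hat U'}{\mu_1}=\Lambda'+O(\nu+n\Phi e_1).
$$

Use $\arg(1+\zeta)=\operatorname{Im}\zeta+O(|\zeta|^2)$ and $|\Lambda|^2+|\Lambda'|^2\le4\Phi(e_0+e_1)$. The first-order terms cancel in Eq. (7). Modulo $2\pi$, the phase error is

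$$
\Delta=\vartheta-\arg(\alpha\bar\beta)=O\big(\nu+n\Phi(e_0+e_1)\big). \tag{11}
$$

*Error propagation.* Let $o_0=\sqrt{\mu_0}|\alpha|$ and $o_1=\sqrt{\mu_1}|\beta|$. Expanding the norms gives

$$
E_v=E_{v0}+E_{v1}+2\big(o_0+o_1-|o_0+e^{i\Delta}o_1|\big)\le E_{v0}+E_{v1}+\min(o_0,o_1)\,\Delta^2 .
$$

We have $\min(o_0,o_1)\le3\mu/2$, $\mu e_i^2\le e_iE_{vi}$ and $\Phi\le3r_v/2$. Equation (11) therefore yields

$$
E_v\le\big[1+C_1n^2R^2\max(e_0,e_1)\big](E_{v0}+E_{v1})+r_v\eta,\qquad \eta=\frac{C_1n^2L}{M}, \tag{12}
$$

for an absolute constant $C_1$. Take $C_1$ large enough that $E_x\le\eta$ at every leaf.

*Induction.* We claim that a prefix of length $n-h$ satisfies

$$
E_v\le(1+1/n)^h\big[\tau_v+(h+1)r_v\eta\big]. \tag{13}
$$

This holds for $h=0$. If $v$ has one retained child, $E_v$ is the error of that child plus the discarded weight of the other, so the claim is preserved.

If $v$ has two retained children, Eq. (13) for the children gives

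$$
e_i\le\frac{6\,[\tau+(n+1)\eta]}{p_*}.
$$

For large $C$, the assumptions on $\tau$ and $N$ imply $C_1n^2R^2e_i\le1/n$. They also make $\Phi e_i$ and $\nu^2\le3n^2RL/(Mp_*)$ as small as was required above. Equation (12) then proves Eq. (13) for $v$.

At the root, $\mathcal I(q_\emptyset)\le E_\emptyset\le3\tau+3(n+1)R\eta\le3\tau+\varepsilon$. ∎

For every fixed $R$-sparse state, the cost as $\varepsilon\to0$ is thus $O(n^4R\log R/\varepsilon)$. No assumption is made on the phases, the excitation ranks or the arrangement of the determinants.

### B. Determinants of low excitation rank

For a given set $S$, define

$$
\mathcal W=\sum_{x\in S}3^{|x|},\qquad \mathcal P=\sum_{x\in S}5^{-|x|}p_x .
$$

**Theorem 2.** *Let $\psi$ be any state and $S$ any given set of $R$ strings with $\mathcal P>0$. From two batches of biased Pauli measurements of sizes*

$$
N_1\ge\frac{32R\ln(40R)}{\mathcal P^2},\qquad N_2\ge\frac{40\,\mathcal W}{\mathcal P\,\varepsilon}, \tag{14}
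$$

*one can compute in polynomial time a vector $q$ supported on $S$ with $\mathcal I(q)\le\tau+\varepsilon$, with probability at least $9/10$.*

*Proof.* We use a result of Minsker [20]. Let $Y_1,\dots,Y_N$ be independent copies of an $R\times R$ Hermitian matrix $Y$ with $\|\mathbb EY^2\|\le\sigma^2$. Put $F(u)=\operatorname{sgn}(u)\ln(1+|u|+u^2/2)$ and $\theta=\sigma^{-1}\sqrt{2t/N}$. Then $\hat Y=(N\theta)^{-1}\sum_jF(\theta Y_j)$ satisfies

$$
\|\hat Y-\mathbb EY\|\le\sigma\sqrt{2t/N}
$$

with probability at least $1-2Re^{-t}$.

Let $G=\sum_{x\in S}5^{-|x|/2}|x\rangle\langle x|$, and take $Y=G\hat\rho G$ on the span of $S$. Then $\mathbb EY=|\chi\rangle\langle\chi|$, where $\chi=G\psi$ and $\|\chi\|^2=\mathcal P$. For any unit vector $h$, Lemma 3 gives

$$
\mathbb E\|Yh\|^2=\sum_{y\in S}5^{-|y|}\,\mathbb E|\langle y|\hat\rho G|h\rangle|^2\le\sum_{y\in S}(3/5)^{|y|}\le R .
$$

Apply Minsker's result to the first batch with $\sigma^2=R$ and $t=\ln(40R)$. With probability at least $19/20$, we have $\|\hat Y-\mathbb EY\|\le\mathcal P/4$. A leading unit eigenvector $h$ of $\hat Y$ then satisfies $|\langle\chi|h\rangle|^2\ge\mathcal P/2$.

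Put $f=Gh$ and $\lambda=\langle\psi|f\rangle=\langle\chi|h\rangle$. For $y\in S$, let $q_y$ be the average of $\langle y|\hat\rho|f\rangle$ over the second batch. Since $\sum_x5^{|x|}|f_x|^2=1$, Lemma 3 gives

$$
\mathbb Eq_y=\lambda c_y,\qquad \mathbb E\sum_{y\in S}|q_y-\lambda c_y|^2\le\mathcal W/N_2 .
$$

By Markov's inequality, the sum is at most $20\mathcal W/N_2$ with probability at least $19/20$. On both events,

$$
\mathcal I(q)\le\|\psi-q/\lambda\|^2\le\tau+\frac{40\,\mathcal W}{\mathcal PN_2}\le\tau+\varepsilon .\qquad∎
$$

Suppose that all retained determinants have excitation rank at most $\ell$ and that $\tau\le1/2$. Then $\mathcal W\le9^\ell R$ and $\mathcal P\ge25^{-\ell}/2$, so

$$
N=O\big(225^\ell R/\varepsilon+625^\ell R\log(2R)\big). \tag{15}
$$

No dominant determinant is needed, and the discarded part may contain excitations of any rank. If the reference determinant has appreciable weight $p_0$, one can skip the first batch and take $f=|0^n\rangle$. The same proof then gives $N\le\lceil20\,\mathcal W/(p_0\varepsilon)\rceil$.

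The set $S$ can also be found from data. Suppose that some $R$ determinants of rank at most $\ell$ carry weight at least $1-\varepsilon$. Take $N_0=\lceil R/\varepsilon\rceil$ shots in the $Z$ basis, and retain every observed string of rank at most $\ell$. The expected number retained is at most $R+N_0\varepsilon\le3R$. Since $p(1-p)^{N_0}\le1/N_0$, the expected discarded weight is at most $2\varepsilon$. Markov's inequality then gives infidelity $O(\varepsilon)$ at the cost in Eq. (15), with constant probability. The Pauli settings do not depend on $S$, so the procedure remains nonadaptive.

### C. Optimality and comparison of shot counts

The lower bound $\Omega(R/\varepsilon)$ for sparse states is known [6]. The following standard argument shows that it persists within the classes covered by both theorems.

**Proposition 3.** *Let $S$ be any set of even size $R$, and let $\varepsilon\le1/80$. Any measurement that learns all equal-weight states on $S$ to infidelity $\varepsilon$, with probability $9/10$, needs more than $R/(1280\varepsilon)$ copies.*

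*Proof.* Pair the strings as $(x_j,x_j')$ and choose $\sin^2\omega=40\varepsilon$. For uniform signs $s\in\{\pm1\}^{R/2}$, let

$$
|\psi_s\rangle=R^{-1/2}\sum_j\big(e^{i\omega s_j}|x_j\rangle+e^{-i\omega s_j}|x'_j\rangle\big).
$$

Sign vectors that differ in $d$ places give overlap $1-160d\varepsilon/R$, and hence infidelity at least $160d\varepsilon/R$.

Round a successful output to the nearest $\psi_{s'}$ in trace distance. The infidelity between $\psi_s$ and $\psi_{s'}$ is at most $4\varepsilon$, so $d\le R/40$. Including failures, the expected number of wrong signs is at most $R/40+R/20<R/8$.

If $N\le R/(1280\varepsilon)$, however, the $N$-copy states for $d=1$ have trace distance at most $\sqrt{320N\varepsilon/R}\le1/2$. Each sign is then wrong with probability at least $1/4$. This gives at least $R/8$ expected errors, a contradiction. ∎

The table compares the methods at constant success probability.

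| Method | Added two-qubit gates per shot | Shots for infidelity $\varepsilon$ |
|---|---|---|
| CBT [4] | $O(n)$ | order $R^2/\varepsilon$ |
| Sen [6] | $O(n\log R)$ | $\tilde O(R/\varepsilon)$ |
| Equinox [9] | $O(n)$, in a modified preparation | $O(R/\varepsilon)$ |
| Lee, Jiang and Sharma [7] | none | $O(R^8\log R/\varepsilon)$ |
| Theorem 1 | none | $\tilde O(n^4R/\varepsilon+n^7R^2/p_*)$ |
| Theorem 2, fixed rank | none | $O(R/\varepsilon+R\log R)$ |

The bound of Ref. [7] also covers mixed states and was not optimized for pure ones. Even applied to a single column of the density matrix, its entry estimator spends separate shots on each determinant and so costs at least order $R^2/\varepsilon$.

At fixed excitation rank, Theorem 2 is optimal up to a constant once $\varepsilon\le1/\log R$. Theorem 1 is optimal in $R$ and $\varepsilon$, up to a factor $O(n^4\log R)$, once $\varepsilon\le p_*/(n^3R)$.

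These gains in shots are asymptotic. Up to logarithms, the bound of Theorem 1 falls below that of CBT only when $R\gg n^4$ and $\varepsilon\ll p_*/n^7$. The constants in Theorem 2 grow exponentially with the excitation rank. We claim no saving in shots for the small active spaces studied in Ref. [4]. When the vacuum superposition can be prepared, Equinox has much smaller constants.

## IV. Conclusions

The two-qubit gates and the quadratic shot cost of CBT can be removed together, using only copies of the trial state. For bounded excitation rank, random Pauli measurements attain the optimal rate $R/\varepsilon$ up to an additive $O(R\log R)$ term. For arbitrary determinant sets, prefix measurements attain this rate at high precision, up to a factor polynomial in $n$ and logarithmic in $R$.

This answers the question of Ref. [6] only in part. Theorem 1 uses continuous measurement angles and contains the additive term $n^7R^2/p_*$, and our classical processing is not near-linear in $R$. Whether $\tilde O(R/\varepsilon)$ single-qubit measurements suffice uniformly over all sparse states and all accuracies remains open. Device noise and the phaseless bias of the subsequent AFQMC calculation are outside our analysis.

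## Appendix A: Proof of Lemma 1

Rotate $z$ so that $t=2\lambda/(1+\lambda^2)$ with $0\le\lambda<1$. The Poisson kernel expansion is

$$
\frac1{1+t\operatorname{Re}z}=\frac{1+\lambda^2}{1-\lambda^2}\sum_{k\in\mathbb Z}(-\lambda)^{|k|}z^k . \tag{A1}
$$

Write $(a_0+za_1)(b_0+zb_1)=f_0+f_1z+f_2z^2$, and let $V=|f_0|^2+|f_2|^2$. By Eq. (A1), the left side of Eq. (3) is

$$
\kappa=(1+\lambda^2)V+\frac{1+\lambda^2}{1-\lambda^2}\,d^2\ \ge\ V+\lambda^2V+d^2,\qquad d=|f_1-\lambda(f_0+f_2)| . \tag{A2}
$$

Both sides of Eq. (3) are homogeneous, and $|a_0+za_1|=|\bar a_1+z\bar a_0|$ on the circle. We may therefore assume

$$
(a_0,a_1)=(\cos A,e^{i\sigma}\sin A),\qquad (b_0,b_1)=(\cos B,e^{i\sigma'}\sin B),
$$

with $A,B\in[0,\pi/4]$. Put $s=|\sin(A-B)|$ and $y=\cos^2(A+B)$. Then

$$
V=\frac{1-s^2+y}{2}=\frac{1+\cos2A\cos2B}{2}\ge\frac12 ,
$$

and the square of the right side of Eq. (3) equals $V^2+s^2(1-y)$. If $s=0$, Eq. (A2) proves the claim. Assume $s>0$.

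Let $\sigma_\pm=(\sigma\pm\sigma')/2$. After removing the common phase $e^{i\sigma_+}$,

$$
\begin{aligned}
f_1&=\sin(A+B)\cos\sigma_-+i\sin(A-B)\sin\sigma_-,\\
f_0+f_2&=\cos(A-B)\cos\sigma_+-i\cos(A+B)\sin\sigma_+ .
\end{aligned}
$$

Apply the real-linear contraction of the complex plane that multiplies real parts by $s/\sin(A+B)\le1$. The image of $f_1$ has modulus $s$. The image of $f_0+f_2$ has modulus at most $\sqrt y$, because $|\sin(2A-2B)|\le\sin(2A+2B)$. Hence $s\le d+\lambda\sqrt y$.

The Cauchy–Schwarz inequality now gives $d^2+\lambda^2V\ge Vs^2/(V+y)$. Using Eq. (A2), $2V+s^2=1+y$ and $V\ge1/2$, we obtain

$$
\kappa^2\ge\Big(V+\frac{Vs^2}{V+y}\Big)^2=V^2+s^2\,\frac{V^2(1+3y)}{(V+y)^2}\ge V^2+s^2\,\frac{1+3y}{(1+2y)^2}.
$$

Finally, $(1-y)(1+2y)^2=1+3y-4y^3\le1+3y$. Thus $\kappa^2\ge V^2+s^2(1-y)$. ∎

## Appendix B: Proof of Lemma 2

*Bounds on the weights.* Let $r_x$ and $r'_y$ count the nonzero coefficients of $a$ and $b$ with prefixes $x$ and $y$. We show by descending induction that

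$$
w_{xy}\le3\sqrt{r_xr'_y}\le\Phi . \tag{B1}
$$

This is immediate for $j=m$. For $j<m$, the induction hypothesis and the Cauchy–Schwarz inequality give

$$
\sum_{i,i'}K_{xi,yi'}\le\frac{3\sqrt{r_xr'_y}}{D_{j+1}}\Big(\sum_i|a_{xi}|^4\Big)^{1/2}\Big(\sum_{i'}|b_{yi'}|^4\Big)^{1/2}.
$$

Moreover, $D_j=D_{j+1}[1+\operatorname{Re}(tz_{j+1})]$ for some $t$ independent of $z_{j+1}$. The constant term in $D_j$ ensures $|t|<1$. Lemma 1 therefore gives

$$
\int\frac{|a_x|^2|b_y|^2}{D_j}\,dz_{j+1}\ge\frac1{D_{j+1}}\Big(\sum_i|a_{xi}|^4\Big)^{1/2}\Big(\sum_{i'}|b_{yi'}|^4\Big)^{1/2}.
$$

Dividing these bounds proves Eq. (B1).

Since $D_m=3$, the numbers $K_{xy}$ at level $m$ sum to one. Equation (4) preserves this total. At every level we thus have

$$
0\le\gamma_x\le\Phi,\qquad \int\sum_x\gamma_x|a_x|^2=\int\sum_{x,y}K_{xy}=1 . \tag{B2}
$$

*The bias.* Define

$$
\Lambda_j=\int\sum_{x\in\{0,1\}^j}\gamma_x\overline{a_x}\,\xi_x,\qquad \Lambda=\Lambda_0 .
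$$

Define $\Lambda'$ symmetrically. Equation (B2) and the Cauchy–Schwarz inequality give $|\Lambda|\le\sqrt\Phi\|\xi\|$. At level $m$, we have $\gamma_x=1$ whenever $a_x\ne0$, so $\Lambda_m=\langle a|\xi\rangle=0$.

*Moments of $T$.* By Eq. (2),

$$
\mathbb ET=\alpha\bar\beta\int g\,(a+\xi)\overline{(b+\xi')} .
$$

The four terms of the integral are $1$, $\Lambda$, $\overline{\Lambda'}$ and $\int g\,\xi\,\overline{\xi'}$. The last is at most $\Phi\|\xi\|\|\xi'\|/2$ in modulus, since $|g|\le\Phi/2$.

For the second moment,

$$
\mathbb E|T|^2=(n+1)\int|g|^2\big(|\alpha|^2|a+\xi|^2+|\beta|^2|b+\xi'|^2\big).
$$

Here $\int|g|^2D_0=\int w_{\emptyset\emptyset}K_{\emptyset\emptyset}\le\Phi$. Also $\int|g|^2|\xi|^2\le\Phi^2\|\xi\|^2/4\le\Phi/4$, and likewise for $\xi'$. This proves the stated bound.

*Moments of $U$.* Write $\mathbf a_x=(a_{x0},a_{x1})^{\mathsf T}$ and $\boldsymbol\xi_x=(\xi_{x0},\xi_{x1})^{\mathsf T}$. Equation (5) gives

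$$
\Lambda_j-\Lambda_{j+1}=\int\sum_xu_x\boldsymbol\xi_x . \tag{B3}
$$

Summing Eq. (4) over $y$ gives

$$
\Gamma_x:=\int\gamma_x|a_x|^2\,dz_{j+1}=\sum_i\gamma_{xi}|a_{xi}|^2 ,
$$

which says that $u_x\mathbf a_x=0$.

Each of the two vectors subtracted in Eq. (5) has squared norm at most $\Phi\Gamma_x$. For the first, this follows from Bessel's inequality. Since $\Gamma_x\le\Phi W_x$ and $\int\sum_x\Gamma_x=1$, we obtain

$$
\|O_x\|\le2\Phi,\qquad \int\sum_x\|O_x\|^2W_x\le4\Phi . \tag{B4}
$$

Let $\boldsymbol\chi_x=\mathbf a_x+\boldsymbol\xi_x$. By Eq. (2), the two kinds of terms in $U$ estimate the off-diagonal and diagonal parts of $\boldsymbol\chi_x^\dagger O_x\boldsymbol\chi_x$. Hence

$$
\mathbb EU=|\alpha|^2\sum_{j<m}\int\sum_x\boldsymbol\chi_x^\dagger O_x\boldsymbol\chi_x .
$$

The identity $u_x\mathbf a_x=0$ implies

$$
\boldsymbol\chi_x^\dagger O_x\boldsymbol\chi_x=u_x\boldsymbol\xi_x+\boldsymbol\xi_x^\dagger O_x\boldsymbol\xi_x .
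$$

The first terms telescope to $\Lambda$ by Eq. (B3). The second terms contribute at most $2m\Phi\|\xi\|^2$ in modulus, by Eq. (B4) and Parseval's identity.

Conditional on its prefix length, each term of $U/(n+1)$ has second moment at most

$$
4|\alpha|^2\int\sum_x\|O_x\|^2\|\boldsymbol\chi_x\|^2\le4|\alpha|^2\big(8\Phi+8\Phi^2\|\xi\|^2\big)\le64|\alpha|^2\Phi .
$$

At most $n$ prefix lengths contribute. Each has probability $1/(n+1)$ and carries at most two terms. Therefore $\mathbb E|U|^2=O(n^2\Phi|\alpha|^2)$. The proof for $U'$ is symmetric. ∎

## Appendix C: Proof of Lemma 3

For a one-qubit state $(\psi_0,\psi_1)$, the outcomes $z$, $0$ and $1$ have probabilities $|\psi_0+z\psi_1|^2/12$, $2|\psi_0|^2/3$ and $2|\psi_1|^2/3$. Averaging the matrices in Eq. (8) returns the density matrix. By linearity and tensor products, $\mathbb E\hat\rho=|\psi\rangle\langle\psi|$ on $n$ qubits.

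The left side of Eq. (9) equals $\|(\bigotimes_jJ_{y_j})(f\otimes\psi)\|^2$ for two linear maps $J_0,J_1$. Each acts on the pair formed by qubit $j$ of $f$ and qubit $j$ of $\psi$. For every outcome, it multiplies the snapshot row applied to $f$ by the outcome amplitude of $\psi$.

Let $t\in\mathbb C^2\otimes\mathbb C^2$ have components $t_{ii'}$, where the first index belongs to $f$. Summing over outcomes gives

$$
\begin{aligned}
\|J_0t\|^2&=|t_{00}|^2+\tfrac13|t_{01}+3t_{10}|^2+\tfrac16|t_{01}|^2+3|t_{11}|^2,\\
\|J_1t\|^2&=3|t_{00}|^2+3|t_{01}|^2+\tfrac32|t_{11}|^2 .
\end{aligned}
$$

The Cauchy–Schwarz inequality gives $\tfrac13|t_{01}+3t_{10}|^2\le\tfrac56|t_{01}|^2+5|t_{10}|^2$. Consequently,

$$
J_i^\dagger J_i\le3^i\operatorname{diag}(1,5)\otimes I,\qquad i=0,1 .
$$

Inequalities between positive operators are preserved by tensor products. Evaluating the product on $f\otimes\psi$, with $\|\psi\|=1$, proves Eq. (9). ∎
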